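\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\bP}{\overline{\mathsf P}}
\newcommand{\bE}{\overline{\mathsf E}}
\newcommand{\sH}{\mathsf H}

\title{Efficient Estimation in Exponential Families of Markov Chains\\ on General State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation from one trajectory of a Markov chain whose kernel belongs to an exponential family. For finite state spaces, Hayashi and Watanabe proved that the sample mean of the generator is asymptotically efficient, and that its projection is efficient in a curved exponential family. We prove both statements on a general state space, at almost every parameter of every positive Harris recurrent family. No mixing rate, moment condition or smoothness of the kernels is assumed. We also show that the exceptional null set cannot be removed. A geometrically ergodic kernel is never exceptional. On a countable space, every other aperiodic positive recurrent irreducible kernel is exceptional in some family with a bounded generator.
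\end{abstract}

\noindent\emph{MSC:} 62M05, 60J05.\\
\emph{Keywords:} exponential family, general state space, expectation parameter, Fisher information matrix, asymptotically efficient estimator, geometric ergodicity.

\section{Introduction}

Exponential families of transition matrices, in the sense of Nakagawa and Kanaya \cite{NK} and Nagaoka \cite{Na}, are governed by a convex potential function $\phi$, as exponential families of distributions are. Hayashi and Watanabe \cite{HW} showed that the analogy extends to estimation. The sample mean of the generator is an asymptotically efficient estimator of the expectation parameter $\nabla\phi$, and its asymptotic covariance is the Hesse matrix of $\phi$. In a curved exponential family, the projection of the sample mean with respect to the relative entropy is asymptotically efficient.

Their theorems assume a finite state space. In the conclusion of \cite{HW}, the continuous case is left open, with the expectation that it can be handled under a suitable regularity condition. The difficulty is real. On an infinite state space, the eigenvalue and eigenfunction which define the family need not be smooth in the parameter. Moreover, a sample mean can violate the central limit theorem even for a geometrically ergodic chain and a square integrable function \cite{Ha}. The preceding studies avoid these problems by assumptions such as uniform ergodicity \cite{GW}, geometric ergodicity with a bounded function \cite{KM}, a stronger drift condition \cite{KM2}, exponential moments of regeneration cycles \cite{NN}, or differentiability of the kernels \cite{HJL}. Two problems therefore remain: (1) to find out which regularity condition the theorems of \cite{HW} need, and (2) to decide whether they hold at every parameter.

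For problem (1), we show that no regularity condition is needed beyond positive recurrence. Both theorems then hold at Lebesgue almost every parameter. The chain may mix arbitrarily slowly, the generator need not be integrable, and the eigenfunctions need not even be continuous in the parameter. The central limit theorem, the local asymptotic normality and the existence of the Fisher information matrix are all consequences of the exponential form. In fact, the efficiency of the sample mean does not even require irreducibility.

For problem (2), the answer is negative. The theorems hold at every geometrically ergodic member of the family, again with no condition on the generator. On countable spaces, no weaker condition on an aperiodic kernel suffices: through any other such kernel there passes a family in which no estimator has the rate $n^{-1/2}$ locally uniformly.

The proof of the main theorem rests on three observations. First, $\phi$ is always convex, so it has a second order expansion almost everywhere. Second, at almost every parameter the eigenfunctions and the stationary distributions are continuous along sufficiently many sequences. Along these sequences the log-likelihood is asymptotically quadratic, which forces a Gaussian limit. Third, the Bregman formula for the relative entropy extends the result from these sequences to all others.

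Section \ref{s:sum} states the results. Sections \ref{s:ent} and \ref{s:tame} develop the geometry of the family. Sections \ref{s:st} and \ref{s:nst} treat the likelihood in the stationary and the non-stationary case, and Section \ref{s:est} derives the efficiency theorems. Section \ref{s:fi} concerns the Fisher information and the mean square error, and Section \ref{s:exc} solves problem (2). The appendix compares our results and methods with earlier work.

\section{Summary of results}\label{s:sum}

The state space $\cX$ is a measurable space with a countably generated $\sigma$-field. Functions on $\cX$ and $\cX^2$ are measurable and finite valued. For a transition kernel $W(dx|x')$ and a distribution $P$, we write $WP$ for the output distribution and $W^{\times n}\times P$ for the law of $X^{n+1}=(X_{n+1},\dots,X_1)$ when $X_1\sim P$. The total variation norm is $\|\cdot\|$, and $\Rightarrow$ denotes convergence in law. A function of the form $\Delta f(x,x'):=f(x)-f(x')$ is called a \emph{coboundary}.

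Let $\Theta\subset\R^d$ be open and convex, and let $g:\cX^2\to\R^d$. Transition kernels $\{W_\theta\}_{\theta\in\Theta}$ form an \emph{exponential family} with generator $g$ if
\begin{equation}\label{fam}
W_\theta(dx|x')=e^{\theta\cdot g(x,x')+\psi_\theta(x)-\psi_\theta(x')-\phi(\theta)}\,W(dx|x')
\end{equation}
for a transition kernel $W$, functions $\psi_\theta$ and numbers $\phi(\theta)$. Nothing is assumed about the dependence of $\psi_\theta$ and $\phi(\theta)$ on $\theta$. For finite $\cX$ and irreducible $W$, this is the family of \cite{HW}.

Let $\sP_\theta$ be the law of the chain with kernel $W_\theta$ and initial distribution $P_\theta$, and let $\sP^n_\theta:=W_\theta^{\times n}\times P_\theta$. Our standing assumptions are the following.
\begin{itemize}
\item[(A1)] Each $W_\theta$ has a stationary distribution $\pi_\theta$ such that the stationary chain is an ergodic process (periodicity is allowed) and $\|\frac1m\sum_{k=0}^{m-1}W_\theta^kP_\theta-\pi_\theta\|\to0$.
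\item[(A2)] All $P_\theta$ are absolutely continuous with respect to one distribution $\nu$.
\end{itemize}
A positive Harris recurrent kernel satisfies (A1) for every initial distribution \cite[Chapter 13]{MT}, and this is the only property of such kernels that we use. For a family of such kernels, both assumptions hold if $P_\theta$ is constant, if it is continuous in total variation, or if $P_\theta=\pi_\theta$. We write $\bP_\theta$ and $\bE_\theta$ for the stationary law and its expectation.

The generator is \emph{linearly independent} if, for every $\theta$ and every $c\neq0$, the function $c\cdot g$ is not $W_\theta\times\pi_\theta$-almost surely the sum of a coboundary and a constant. The model is \emph{continuous at $\theta$} if $\|\sP^m_{\theta'}-\sP^m_\theta\|\to0$ as $\theta'\to\theta$ for each fixed $m\ge0$. This is automatic when $\|P_{\theta'}-P_\theta\|\to0$ and $P_\theta\ll\pi_\theta$ (Remark \ref{r:cont}). A \emph{loss} is a non-negative function $w$ whose sublevel sets are closed, convex and symmetric.

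\subsection{Asymptotically efficient estimators}

The sample mean is $S_n:=\frac1n\sum_{i=1}^ng(X_{i+1},X_i)$. We will see that $\phi$ is convex and that, for every $\theta$, $S_n$ converges in $\sP_\theta$-probability to a subgradient $\eta(\theta)$ of $\phi$. We call $\eta(\theta)$ the \emph{expectation parameter}. It equals $\bE_\theta[g]$ when $g$ is integrable. Where $\phi$ has a second order Taylor expansion, $\sH_\theta$ denotes its Hesse matrix. For estimators $T_n=T_n(X^{n+1})$ and a loss $w$, put
\[
R_n(\theta):=\sE_\theta\big[w\big(\sqrt n(T_n-\eta(\theta))\big)\big],\qquad
b(\theta):=\int w\,dN(0,\sH_\theta).
\]

\begin{theorem}\label{T1}
Every exponential family satisfying (A1) and (A2) has the following properties.
\begin{itemize}
\item[(1)] For almost every $\theta$, the matrix $\sH_\theta$ exists and
$\sqrt n(S_n-\eta(\theta))\Rightarrow N(0,\sH_\theta)$ under $\sP_\theta$.
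\item[(2)] For any estimators and any loss, $\limsup_nR_n(\theta)\ge b(\theta)$ for almost every $\theta$.
\item[(3)] For almost every $\theta$, all estimators and losses satisfy
\begin{equation}\label{lam}
\lim_{c\to\infty}\liminf_{n\to\infty}\sup_{|\theta'-\theta|\le c/\sqrt n}R_n(\theta')\ge b(\theta).
\end{equation}
If the model is continuous at such a $\theta$, then it is locally asymptotically normal there with information matrix $\sH_\theta$, and $\sqrt n(S_n-\eta(\theta_n))\Rightarrow N(0,\sH_\theta)$ under $\sP_{\theta_n}$ whenever $\theta_n=\theta+O(n^{-1/2})$.
\end{itemize}
\end{theorem}

Thus, for bounded continuous losses, the sample mean attains the bound (2) almost everywhere, and it attains \eqref{lam} at almost every point of continuity.

A \emph{curved exponential family} is a subfamily $\{W_{\vartheta(\xi)}\}_{\xi\in\Xi}$, where $\Xi\subset\R^{d'}$ is open and $\vartheta:\Xi\to\Theta$ is a $C^2$ embedding. That is, $\vartheta$ is a homeomorphism onto its image, and its Jacobian matrix $A_\xi$ has rank $d'$. A subscript $\xi$ abbreviates $\vartheta(\xi)$. Let $\hat\xi_n$ be any $\Xi$-valued estimator which maximizes
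\begin{equation}\label{est}
\xi\mapsto\vartheta(\xi)\cdot S_n-\phi(\vartheta(\xi))
\end{equation}
whenever the maximum is attained. When $S_n$ lies in the range of $\eta$, this is the projection estimator of \cite{HW}, by \eqref{breg} below. We write $D(\xi\|\xi')$ for the relative entropy between $W_\xi$ and $W_{\xi'}$, defined in Section \ref{s:ent}.

\begin{theorem}\label{T2}
Assume in addition that $g$ is linearly independent. For almost every $\xi\in\Xi$ there is a symmetric matrix $J_\xi$ with
\begin{equation}\label{quad}
D(\xi\|\xi+\delta)=\tfrac12\delta^TJ_\xi\delta+o(|\delta|^2),
\end{equation}
and $J_\xi$ is invertible if $W_\xi$ is positive Harris recurrent. For almost every $\xi$ with invertible $J_\xi$,
\[
\sqrt n(\hat\xi_n-\xi)\Rightarrow N(0,J_\xi^{-1})\quad\text{under }\sP_\xi .
\]
On the set where $J_\xi$ is invertible, parts (2) and (3) of Theorem \ref{T1} hold for the estimation of $\xi$, with the estimator $\hat\xi_n$, the information matrix $J_\xi$ and the covariance matrix $J_\xi^{-1}$.
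\end{theorem}

Here ``almost every'' refers to the Lebesgue measure on $\Xi$. Theorem \ref{T2} does not follow from Theorem \ref{T1}, since $\vartheta(\Xi)$ is a null set of $\Theta$ when $d'<d$. If $\sH_\xi$ exists, then $J_\xi=A_\xi^T\sH_\xi A_\xi$, which is the Fisher information matrix of \cite{HW}.

\subsection{Fisher information and mean square error}

\begin{theorem}\label{T3}
Let the kernels be positive Harris recurrent. For almost every $\theta$ there is a function $u:\cX\to\R^d$ such that the family of kernels is differentiable in quadratic mean under $W_\theta\times\pi_\theta$, with score
\[
s=g-\eta(\theta)+\Delta u,\qquad \bE_\theta[ss^T]=\sH_\theta .
\]
Moreover, $n\,\bE_\theta[(S_n-\eta(\theta))(S_n-\eta(\theta))^T]\to\sH_\theta$ if and only if $\bE_\theta|u(X_{n+1})-u(X_1)|^2=o(n)$.
\end{theorem}

For finite $\cX$, our results give back the mean square error formulas of \cite{HW} at every parameter (Remark \ref{r:fin}). In general, it can happen that no estimator has mean square error $O(1/n)$ at two different parameters (Example \ref{e:mse}). This is why Theorems \ref{T1} and \ref{T2} are stated in terms of limit laws.

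\subsection{Exceptional parameters}

We call a parameter \emph{tame} if it satisfies Definition \ref{d:tame} below, and \emph{exceptional} otherwise. Apart from the bound (2), whose null set must depend on the estimator, the conclusions of Theorems \ref{T1}--\ref{T3} hold at every tame parameter.

A kernel $W$ with stationary distribution $\pi$ is \emph{geometrically ergodic} if there are a $\pi$-integrable function $V\ge1$ and constants $C\ge1$ and $0<\rho<1$ such that
\begin{equation}\label{geo}
\int V\,d\big|W^n(\cdot|x)-\pi\big|\le C\rho^nV(x)\qquad(x\in\cX,\ n\ge0).
\end{equation}
Up to the removal of a null set of states, this is the usual notion \cite[Chapters 15 and 16]{MT}.

\begin{theorem}\label{T4}
(1) Let the kernels be positive Harris recurrent, and let $W_{\theta_0}$ be geometrically ergodic. Assume that $P_\theta$ is continuous in total variation at $\theta_0$, or that $P_\theta=\pi_\theta$. Then $\phi$ is analytic near $\theta_0$, the model is continuous at $\theta_0$, and $\theta_0$ is tame. In every curved subfamily through $\theta_0$, the corresponding parameter is also tame.

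(2) Let $W$ be an irreducible, aperiodic, positive recurrent kernel on a countable space which is not geometrically ergodic. Then there is an exponential family $\{W_\theta\}_{\theta\in\R}$ of positive recurrent kernels, with $W_0=W$ and a bounded linearly independent generator, which has the following property. There are $n_j\to\infty$ and $\theta_j=o(n_j^{-1/2})$ such that, for every initial distribution not depending on $\theta$,
\begin{equation}\label{bad}
\|\sP^{n_j}_{\theta_j}-\sP^{n_j}_0\|\to0,\qquad \sqrt{n_j}\,\big(\eta(\theta_j)-\eta(0)\big)\to\infty .
\end{equation}
\end{theorem}

Under \eqref{bad}, the normalized error $\sqrt{n_j}(T_{n_j}-\eta(\theta))$ of an estimator cannot be tight both at $\theta=0$ and at $\theta=\theta_j$. Hence Theorem \ref{T1}(3) fails at $0$, although the model is continuous.

\section{Relative entropy and expectation parameter}\label{s:ent}

In this section we establish the Bregman formula without any integrability assumption. We need the following standard fact.

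\begin{lemma}\label{L:cob}
Let $X$ and $X'$ have the same law, and let $v=f(X)-f(X')$. If $\sE[v^+]<\infty$, then $v$ is integrable and $\sE[v]=0$.
\end{lemma}

\begin{proof}
Let $v_M$ be obtained by truncating $f$ at $\pm M$. Then $\sE[v_M^+]=\sE[v_M^-]$ and $v_M^\pm\uparrow v^\pm$. The claim follows by monotone convergence.
\end{proof}

Fix $\theta$. The log-density of $W_{\theta'}$ with respect to $W_\theta$ is
\begin{equation}\label{ell}
\ell_{\theta'}=(\theta'-\theta)\cdot g+\Delta(\psi_{\theta'}-\psi_\theta)-\phi(\theta')+\phi(\theta).
\end{equation}
We define the relative entropy by $D(\theta\|\theta'):=-\bE_\theta[\ell_{\theta'}]$. Inside an expectation, a two-input function is evaluated at $(X_2,X_1)$.

\begin{lemma}\label{L:breg}
For each $\theta$ there is $v:\cX\to\R^d$ such that $\tilde g:=g+\Delta v$ is integrable under $\bP_\theta$. The vector $\eta(\theta):=\bE_\theta[\tilde g]$ does not depend on $v$, and $S_n\to\eta(\theta)$ in $\bP_\theta$-probability. Further,
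\begin{equation}\label{breg}
D(\theta\|\theta')=\phi(\theta')-\phi(\theta)-(\theta'-\theta)\cdot\eta(\theta)\ge0 .
\end{equation}
If $g$ is linearly independent, the inequality is strict for $\theta'\ne\theta$.
\end{lemma}

By \eqref{breg}, $\phi$ has a supporting hyperplane at every point. Hence $\phi$ is convex and continuous, and its subgradient $\eta$ is locally bounded.

\begin{proof}[Proof of Lemma \ref{L:breg}]
Since $\bE_\theta[e^{\ell_{\theta'}}]=1$, every $\ell_{\theta'}^+$ is integrable. Choose $a>0$ with $\theta'':=\theta-a(\theta'-\theta)\in\Theta$. Then $a\ell_{\theta'}+\ell_{\theta''}$ is a coboundary plus a constant, and its positive part is integrable. It is integrable by Lemma \ref{L:cob}, and therefore so is $\ell_{\theta'}$.

Let $e_i$ be the unit vectors and take a small $r>0$. With $v_i:=(\psi_{\theta+re_i}-\psi_\theta)/r$, the function $\tilde g_i$ differs from $\ell_{\theta+re_i}/r$ by a constant, so it is integrable. Lemma \ref{L:cob} shows that $\eta(\theta)$ does not depend on $v$. The sample means of $g$ and $\tilde g$ differ by $(v(X_{n+1})-v(X_1))/n$, which tends to zero in probability by stationarity. So the ergodic theorem gives $S_n\to\eta(\theta)$.

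The function $\ell_{\theta'}-(\theta'-\theta)\cdot\tilde g+\phi(\theta')-\phi(\theta)$ is an integrable coboundary, so its mean is zero. This is the equality in \eqref{breg}. By Jensen's inequality $D(\theta\|\theta')\ge0$, with equality only if $\ell_{\theta'}=0$ almost surely. For $\theta'\ne\theta$, linear independence excludes this.
\end{proof}

The relative entropy between $W_\theta^{\times n}\times\pi_\theta$ and $W_{\theta'}^{\times n}\times\pi_\theta$ is $nD(\theta\|\theta')$. Hence Pinsker's inequality gives
\begin{equation}\label{pin}
\|W_\theta^{\times n}\times\pi_\theta-W_{\theta'}^{\times n}\times\pi_\theta\|
=\int\|W_\theta^{\times n}(\cdot|x)-W_{\theta'}^{\times n}(\cdot|x)\|\,\pi_\theta(dx)
\le\sqrt{2nD(\theta\|\theta')}.
\end{equation}

\begin{remark}\label{r:cont}
The integrand in \eqref{pin} is bounded. Hence, if $\theta$ is fixed and $nD(\theta\|\theta')\to0$, its integral with respect to any fixed $P\ll\pi_\theta$ also tends to zero. In particular, the model is continuous at $\theta$ when $\|P_{\theta'}-P_\theta\|\to0$ and $P_\theta\ll\pi_\theta$.
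\end{remark}

\section{Tame parameters}\label{s:tame}

From now on we work with a curved family. The exponential family itself is the case $\Xi=\Theta$, $\vartheta(\xi)=\xi$. Put $\mu:=\sum_{k\ge0}2^{-k-1}W^k\nu$. By \eqref{fam} and (A2), all $W_\theta^kP_\theta$ are absolutely continuous with respect to $\mu$. By (A1), so are all $\pi_\theta$.

\begin{definition}\label{d:tame}
A sequence $\xi_n$ is \emph{good} for $\xi_0$ if
\begin{itemize}
\item[(a)] $\|\pi_{\xi_n}-\pi_{\xi_0}\|\to0$ and $\|P_{\xi_n}-P_{\xi_0}\|\to0$;
\item[(b)] $\psi_{\xi_n}-\psi_{\xi_0}-c_n\to0$ in $\mu$-measure for some constants $c_n$;
\item[(c)] $\vartheta$ is affine, or $S_n\to\eta_{\xi_0}$ in $\bP_{\xi_n}$-probability.
\end{itemize}
The point $\xi_0$ is \emph{tame} if \eqref{quad} holds at $\xi_0$ and, for every $h\in\R^{d'}$, there is a good sequence with $\sqrt n(\xi_n-\xi_0)\to h$.
\end{definition}

For the exponential family itself, \eqref{quad} says that $\sH_\theta$ exists and equals $J_\theta$.

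\begin{proposition}\label{P:ae}
Almost every $\xi_0\in\Xi$ is tame. Moreover, let $E\subset\Xi$ be any set. Outside a null set, every $\xi_0\in E$ has, for every $h$, a good sequence in $E$ with $\sqrt n(\xi_n-\xi_0)\to h$.
\end{proposition}

The proof uses the following lemma, in which no measurability is required.

\begin{lemma}\label{L:den}
Let $\Gamma$ be any map from $\Xi$ to a separable metric space. For almost every $\xi_0$ and for all $h$, there is a sequence with $\sqrt n(\xi_n-\xi_0)\to h$ and $\Gamma(\xi_n)\to\Gamma(\xi_0)$.
\end{lemma}

\begin{proof}
Let $\{O_j\}$ be a countable base and $B_j:=\Gamma^{-1}(O_j)$. For each $j$, discard the points of the closure $\overline{B_j}$ which are not Lebesgue density points of $\overline{B_j}$. This removes a null set. Let $\xi_0$ be a remaining point, and let $O_j\ni\Gamma(\xi_0)$. Then $\xi_0$ is a density point of $\overline{B_j}$, so $\operatorname{dist}(\xi_0+\delta,B_j)=o(|\delta|)$. Hence
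\[
\limsup_{n\to\infty}\inf_{\xi\in\Xi}\Big\{|\sqrt n(\xi-\xi_0)-h|+\operatorname{dist}(\Gamma(\xi),\Gamma(\xi_0))\Big\}\le\operatorname{diam}O_j ,
\]
and the right side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ae}]
Put $\Phi:=\phi\circ\vartheta$. On a closed ball in $\Xi$, formula \eqref{breg} and the local boundedness of $\eta$ give
\[
\Phi(\xi')\ge\Phi(\xi)+\eta_\xi\cdot A_\xi(\xi'-\xi)-C|\xi'-\xi|^2 .
\]
So $\Phi(\xi)+C|\xi|^2$ is convex on the ball. By Alexandrov's theorem, a convex function has a second order Taylor expansion almost everywhere \cite[Section 6.4]{EG}. Hence $D(\xi_0\|\cdot)$ has such an expansion at $\xi_0$ for almost every $\xi_0$. Its linear term vanishes because $D\ge0$. This is \eqref{quad}.

Next, put $\epsilon_n(\xi):=\bE_\xi[\min(1,|S_n-\eta_\xi|)]$. By Lemma \ref{L:breg}, the sequence $\epsilon(\xi):=(\epsilon_n(\xi))_n$ belongs to the space $c_0$ of null sequences, which carries the supremum norm. We apply Lemma \ref{L:den} to
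\[
\Gamma(\xi):=\Big(\frac{d\pi_\xi}{d\mu},\ \frac{dP_\xi}{d\mu},\ \psi_\xi,\ \eta_\xi,\ \epsilon(\xi),\ 1_E(\xi)\Big)
\in L^1(\mu)^2\times L^0(\mu)\times\R^d\times c_0\times\{0,1\},
\]
where $L^0(\mu)$ has the topology of convergence in measure. All factors are separable. The resulting sequences satisfy (a) and (b). They satisfy (c) because $\eta_{\xi_n}\to\eta_{\xi_0}$ and
\[
\epsilon_n(\xi_n)\le\epsilon_n(\xi_0)+\|\epsilon(\xi_n)-\epsilon(\xi_0)\|_\infty\to0 .
\]
If $\xi_0\in E$, they eventually lie in $E$.
\end{proof}

In the following sections, we fix a tame point $\xi_0$ and write $\theta_0,\eta_0,\pi_0,A,J,\sP_0,\bP_0$ for the objects attached to it.

\begin{lemma}\label{L:loc}
If $\sqrt n(\xi_n-\xi_0)\to h$ and $\sqrt n(\xi_n'-\xi_0)\to h$, then
\[
v_n:=\sqrt n\,A_{\xi_n'}^T(\eta_{\xi_n'}-\eta_0)\to Jh,\qquad nD(\xi_n'\|\xi_n)\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{breg},
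$D(\xi'\|\xi)=D(\xi_0\|\xi)-D(\xi_0\|\xi')-(\eta_{\xi'}-\eta_0)\cdot(\vartheta(\xi)-\vartheta(\xi'))$.
We insert \eqref{quad} and expand $\vartheta$ at $\xi_n'$. Uniformly in $|k|\le1$, this gives
\[
0\le nD(\xi_n'\|\xi_n'+k/\sqrt n)\le(Jh-v_n)\cdot k+C|k|^2+o(1).
\]
Taking $k$ of length $\varepsilon$ in the direction of $v_n-Jh$, we get $\limsup_n|v_n-Jh|\le C\varepsilon$. This proves the first claim. The second follows with $k=\sqrt n(\xi_n-\xi_n')\to0$.
\end{proof}

\section{Stationary $n+1$-observation case}\label{s:st}

By \eqref{ell} and \eqref{breg}, the log-density of $W_\xi$ with respect to $W_{\xi_0}$ is
\begin{equation}\label{ell2}
\ell_\xi=(\vartheta(\xi)-\theta_0)\cdot(g-\eta_0)+\Delta(\psi_\xi-\psi_{\xi_0})-D(\xi_0\|\xi).
\end{equation}
We put $L_n(\xi):=\sum_{i=1}^n\ell_\xi(X_{i+1},X_i)$ and $Z_n:=\sqrt n\,A^T(S_n-\eta_0)$.

\begin{proposition}\label{P:st}
Under $\bP_0$, we have $Z_n\Rightarrow N(0,J)$. Further, for every sequence with $\sqrt n(\xi_n-\xi_0)\to h$,
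\begin{equation}\label{lan0}
L_n(\xi_n)=h\cdot Z_n-\tfrac12h^TJh+o_P(1).
\end{equation}
\end{proposition}

\begin{proof}
For each $h$, fix a good sequence $\xi_n^h$ with $h_n:=\sqrt n(\xi_n^h-\xi_0)\to h$, taking $\xi_n^0=\xi_0$. Put $L_n^h:=L_n(\xi_n^h)$ and $Q_n^h:=W_{\xi_n^h}^{\times n}\times\pi_0$. Then $Q_n^0$ is the stationary law at $\xi_0$, and $dQ_n^h/dQ_n^0=e^{L_n^h}$.

\emph{Step 1.} We show that, for all $h,k\in\R^{d'}$,
\begin{equation}\label{cross}
L_n^h-h_n\cdot Z_n+\tfrac12h^TJh\to0\quad\text{in }Q_n^k\text{-probability}.
\end{equation}
By \eqref{ell2}, the left side equals
\[
n\big(\vartheta(\xi_n^h)-\theta_0-A(\xi_n^h-\xi_0)\big)\cdot(S_n-\eta_0)
+\Delta(\psi_{\xi_n^h}-\psi_{\xi_0})(X_{n+1},X_1)
+\big(\tfrac12h^TJh-nD(\xi_0\|\xi_n^h)\big).
\]
By (a), the total variation distance between $Q_n^k$ and the stationary law at $\xi_n^k$ tends to zero. In the first term, the coefficient of $S_n-\eta_0$ is bounded, and it is zero if $\vartheta$ is affine. So this term is negligible by (c) for $\xi_n^k$. Under $Q_n^k$, the laws of $X_1$ and $X_{n+1}$ converge in total variation to $\pi_0\ll\mu$. So the second term is negligible by (b) for $\xi_n^h$. The third term tends to zero by \eqref{quad}.

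\emph{Step 2.} We show that $Z_n$ is tight under $Q_n^k$ for every $k$. Markov's inequality gives $Q_n^k(L_n^h-L_n^k>a)\le e^{-a}$. By \eqref{cross}, the variable $(h_n-k_n)\cdot Z_n$ is therefore bounded from above in $Q_n^k$-probability. Take the $2d'$ values $h=k\pm e_i$. For large $n$, the maximum of the corresponding variables is at least $\frac12\max_i|Z_{n,i}|$. This proves tightness.

\emph{Step 3.} By Steps 1 and 2, $L_n^h$ is tight under $Q_n^h$. Since $\bE_0[e^{L_n^h};L_n^h>a]=Q_n^h(L_n^h>a)$, the variables $e^{L_n^h}$ are uniformly integrable under $\bP_0$. Let $Z$ be a limit in law of a subsequence of $Z_n$ under $\bP_0$. Then
\[
1=\lim\bE_0[e^{L_n^h}]=\sE[e^{h\cdot Z}]\,e^{-h^TJh/2}\quad\text{for all }h .
\]
Hence $Z\sim N(0,J)$, and so $Z_n\Rightarrow N(0,J)$. Now \eqref{cross} gives \eqref{lan0} for the sequence $\xi_n^h$.

\emph{Step 4.} Let $\xi_n$ be arbitrary with $\sqrt n(\xi_n-\xi_0)\to h$. By \eqref{pin}, (a) and Lemma \ref{L:loc},
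\[
\bE_0\big|e^{L_n(\xi_n)}-e^{L_n^h}\big|\le2\|\pi_{\xi_n^h}-\pi_0\|+\sqrt{2nD(\xi_n^h\|\xi_n)}\to0 .
\]
Since $L_n^h$ is tight under $\bP_0$, it follows that $L_n(\xi_n)-L_n^h\to0$ in probability.
\end{proof}

\section{Non-stationary $n+1$-observation case}\label{s:nst}

We now pass to the given initial distributions. The next lemma holds at every parameter.

\begin{lemma}\label{L:tr}
Let $f_n$ be vector valued functions on $\cX^2$ such that $f_n(X_{i+1},X_i)\to0$ in $\sP_\theta$-probability for each fixed $i$. If $Y_n:=\sum_{i=1}^nf_n(X_{i+1},X_i)$ converges in law under $\bP_\theta$, then it has the same limit law under $\sP_\theta$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the shift on paths. By (A1),
\begin{equation}\label{ces}
\Big\|\frac1m\sum_{k=0}^{m-1}\sP_\theta\circ\sigma^{-k}-\bP_\theta\Big\|\to0 .
\end{equation}
Hence $f_n\to0$ in $W_\theta\times\pi_\theta$-probability.

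The mass of the $\pi_\theta$-singular part of $W_\theta^kP_\theta$ is non-increasing in $k$, and its averages tend to zero by (A1). So this mass tends to zero. Given $\varepsilon>0$, we can thus find $k_0$ and $M$ such that $W_\theta^{k}P_\theta$ is at most $M\pi_\theta$ plus a measure of mass $\varepsilon$ for $k=k_0$. By stationarity of $\pi_\theta$, the same holds for all $k\ge k_0$. Therefore $f_n(X_{n+i+1},X_{n+i})\to0$ in $\sP_\theta$-probability for each fixed $i$.

It follows that $Y_n\circ\sigma^k-Y_n\to0$ in $\sP_\theta$-probability for each fixed $k$. For a bounded Lipschitz function $\beta$ and fixed $m$, we get
$\sE_\theta[\beta(Y_n)]=\frac1m\sum_{k<m}\sE_\theta[\beta(Y_n\circ\sigma^k)]+o(1)$.
Letting $n\to\infty$ and then $m\to\infty$, we obtain the claim from \eqref{ces}.
\end{proof}

The choice $f_n=g/n$ shows that $S_n\to\eta(\theta)$ in $\sP_\theta$-probability for every $\theta$. Below, a likelihood ratio means the density of the absolutely continuous part.

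\begin{proposition}\label{P:lan}
Under $\sP_0$, we have $Z_n\Rightarrow N(0,J)$. Let $\sqrt n(\xi_n-\xi_0)\to h$, and assume that $\xi_n$ is good or that the model is continuous at $\xi_0$. Then, under $\sP_0$,
\begin{equation}\label{lan}
\log\frac{d\sP^n_{\xi_n}}{d\sP^n_{\xi_0}}=h\cdot Z_n-\tfrac12h^TJh+o_P(1).
\end{equation}
Consequently, $\sP^n_{\xi_n}$ is contiguous to $\sP^n_{\xi_0}$, and $Z_n\Rightarrow N(Jh,J)$ under $\sP_{\xi_n}$.
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{P:st} and Lemma \ref{L:tr} with $f_n=A^T(g-\eta_0)/\sqrt n$.

The left side of \eqref{lan} is $\log\frac{dP_{\xi_n}}{dP_{\xi_0}}(X_1)+L_n(\xi_n)$. Its first term, and each fixed summand $\ell_{\xi_n}(X_{i+1},X_i)$, tend to zero in probability. For a good sequence, this follows from (a), (b) and \eqref{ell2}, since the law of each $X_i$ is absolutely continuous with respect to $\mu$. For a continuous model, it holds because the likelihood ratio of $X^{m+1}$ tends to one in probability for every $m$. Now \eqref{lan} follows from \eqref{lan0} and Lemma \ref{L:tr} with $f_n=\ell_{\xi_n}-h\cdot A^T(g-\eta_0)/\sqrt n$. The last claims are Le Cam's first and third lemmas \cite[Section 3.10]{VW}.
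\end{proof}

\section{Asymptotically efficient estimation}\label{s:est}

We use the H\'ajek--Le Cam minimax theorem in the following form \cite[Theorem 3.11.5]{VW}. Let $h$ range over a Euclidean space, and let distributions $Q_{n,h}$ satisfy
\[
\log\frac{dQ_{n,h}}{dQ_{n,0}}=h\cdot Z_n-\tfrac12h^TJh+o_P(1),\qquad Z_n\Rightarrow N(0,J)
\]
under $Q_{n,0}$, with $J$ invertible. Let vectors $\kappa_{n,h}$ satisfy $\sqrt n(\kappa_{n,h}-\kappa_{n,0})\to Bh$ for a matrix $B$. Then all estimators and losses satisfy
\begin{equation}\label{hl}
\sup_{I\text{ finite}}\liminf_{n\to\infty}\max_{h\in I}\sE_{Q_{n,h}}\big[w(\sqrt n(T_n-\kappa_{n,h}))\big]\ge\int w\,dN(0,BJ^{-1}B^T).
\end{equation}

\subsection{Estimation with an exponential family}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\theta_0$ be tame, which is the case almost everywhere by Proposition \ref{P:ae}. Here $A$ is the identity and $J=\sH_{\theta_0}$, so (1) is contained in Proposition \ref{P:lan}. By Lemma \ref{L:loc},
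\begin{equation}\label{deta}
\sqrt n(\eta(\theta_n)-\eta_0)\to Jh\quad\text{whenever}\quad\sqrt n(\theta_n-\theta_0)\to h .
\end{equation}
Take good sequences $\theta_n^h$ with $\theta_n^0=\theta_0$, where $h$ ranges over the range of $J$. On this subspace $J$ is invertible. We apply \eqref{hl} with $Q_{n,h}=\sP^n_{\theta_n^h}$, $\kappa_{n,h}=\eta(\theta_n^h)$ and $B=J$, and obtain
\begin{equation}\label{low}
\sup_{I\text{ finite}}\liminf_{n\to\infty}\max_{h\in I}R_n(\theta_n^h)\ge b(\theta_0).
\end{equation}
(For $J=0$ this is trivial.) This proves \eqref{lam}. The rest of (3) follows from Proposition \ref{P:lan} and \eqref{deta}, by passing to subsequences on which $\sqrt n(\theta_n-\theta_0)$ converges.

Suppose that (2) fails. Then, for some rational $q$ and some integer $N$, the set
\[
E:=\Big\{\theta\text{ tame}:\ \sup_{n\ge N}R_n(\theta)\le q<b(\theta)\Big\}
\]
is not a null set. By Proposition \ref{P:ae}, some $\theta_0\in E$ has good sequences $\theta_n^h\in E$ for all $h$. Then \eqref{low} gives $q\ge b(\theta_0)$, a contradiction.
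\end{proof}

\begin{example}
Positive recurrence cannot be weakened to recurrence. Let the state be $(z,y)\in\mathbb Z\times\R$. Let $z$ perform a simple symmetric random walk, and let $y$ be drawn independently from $N(\theta,1)$ at each step. This is an exponential family with $g=y+z-z'$, $\psi_\theta=-\theta z$ and $\phi(\theta)=\theta^2/2$. Here $\sqrt n(S_n-\theta)\Rightarrow N(0,2)$, whereas the average of the $y$'s has variance $1/n$.
\end{example}

\subsection{Estimation with a curved exponential family}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\xi_0$ be tame. The invertibility of $J$ in the Harris case is shown in Proposition \ref{P:dqm} below, whose proof does not use this section. Assume that $J$ is invertible. Up to a term not depending on $\xi$, the function \eqref{est} equals
\[
M_n(\xi):=(\vartheta(\xi)-\theta_0)\cdot(S_n-\eta_0)-D(\xi_0\|\xi),\qquad M_n(\xi_0)=0 .
\]

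Let $N\subset\Xi$ be a closed ball centered at $\xi_0$. Since $\vartheta$ is an embedding, $|\vartheta(\xi)-\theta_0|$ is bounded away from zero outside $N$. The convex function $D(\theta_0\|\cdot)$ on $\Theta$ vanishes only at $\theta_0$. Hence there is $c>0$ with $D(\xi_0\|\xi)\ge c|\vartheta(\xi)-\theta_0|$ for $\xi\notin N$. When $|S_n-\eta_0|<c$, the continuous function $M_n$ is negative outside $N$, so its maximum is attained and $\hat\xi_n\in N$. Thus $\hat\xi_n\to\xi_0$ in probability.

By \eqref{quad} and Taylor's formula for $\vartheta$,
\begin{equation}\label{Mexp}
\big|nM_n(\xi_0+h/\sqrt n)-h\cdot Z_n+\tfrac12h^TJh\big|\le|h|^2\big(C|S_n-\eta_0|+\varepsilon(|h|/\sqrt n)\big)
\end{equation}
for small $|h|/\sqrt n$, where $\varepsilon(t)\to0$ as $t\to0$. Put $\hat h:=\sqrt n(\hat\xi_n-\xi_0)$ and $h^*:=J^{-1}Z_n$. Since $M_n(\hat\xi_n)\ge0$, we get $|\hat h|\le C'|Z_n|$ whenever $|S_n-\eta_0|$ is below a fixed threshold. So $\hat h$ is tight. The inequality $M_n(\hat\xi_n)\ge M_n(\xi_0+h^*/\sqrt n)$ and \eqref{Mexp} then give $(\hat h-h^*)^TJ(\hat h-h^*)=o_P(1)$. Therefore
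\[
\sqrt n(\hat\xi_n-\xi_0)=J^{-1}Z_n+o_P(1).
\]
Proposition \ref{P:lan} now gives the limit law under $\sP_{\xi_0}$. For a continuous model, it also gives $\sqrt n(\hat\xi_n-\xi_n)\Rightarrow N(0,J^{-1})$ under $\sP_{\xi_n}$. The lower bounds follow exactly as in Theorem \ref{T1}, from \eqref{hl} with $\kappa_{n,h}=\xi_n^h$ and $B$ the identity.
\end{proof}

\section{Fisher information and variance}\label{s:fi}

So far, $J$ has been defined through the relative entropy. We now show that it is the Fisher information matrix of one transition.

\begin{proposition}\label{P:dqm}
Let $\xi_0$ be tame and let $W_{\xi_0}$ be positive Harris recurrent. There is $u:\cX\to\R^{d'}$ such that $s:=A^T(g-\eta_0)+\Delta u$ satisfies $\bE_0[s|X_1]=0$, $\bE_0[ss^T]=J$ and
\begin{equation}\label{dqm}
\bE_0\big[(e^{\ell_{\xi_0+\delta}/2}-1-\tfrac12\delta\cdot s)^2\big]=o(|\delta|^2).
\end{equation}
If $g$ is linearly independent, then $J$ is invertible.
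\end{proposition}

\begin{lemma}\label{L:cl}
Let $W$ be positive Harris recurrent with stationary distribution $\pi$. A limit in $W\times\pi$-probability of coboundaries is almost surely a coboundary.
\end{lemma}

\begin{proof}
Let $\Delta f_j$ converge in probability. By summation, $f_j(X_{k+1})-f_j(X_1)$ is Cauchy in stationary probability for each $k$. The averages over $k<m$ of the laws of $(X_{k+1},X_1)$ converge in total variation to $\pi\otimes\pi$. Hence $\Delta f_j$ is Cauchy in $\pi\otimes\pi$-measure, and a subsequence converges almost everywhere. By Fubini's theorem, there is $x_0$ such that $f_j-f_j(x_0)$ converges $\pi$-almost everywhere along this subsequence, to $f$ say. The limit of $\Delta f_j$ is then $\Delta f$.
\end{proof}

We also use the martingale central limit theorem \cite{Bi}. If $y$ is square integrable and $\bE_0[y|X_1]=0$, it gives
\begin{equation}\label{mclt}
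n^{-1/2}\sum_{i=1}^ny(X_{i+1},X_i)\Rightarrow N(0,\bE_0[y^2]).
\end{equation}
In particular, such a $y$ vanishes if it is a coboundary.

\begin{proof}[Proof of Proposition \ref{P:dqm}]
Let $\delta_j\to0$, $t_j:=|\delta_j|$ and $\delta_j/t_j\to c$. Write
\[
\ell_j:=\ell_{\xi_0+\delta_j},\quad D_j:=D(\xi_0\|\xi_0+\delta_j),\quad \omega_j:=e^{\ell_j/2}-1,\quad y_j:=2\omega_j/t_j .
\]
Define the positive continuous function $q$ on $(-1,\infty)$ by $q(\omega)\omega^2=2(\omega-\log(1+\omega))$ and $q(0)=1$. Then $2\omega_j-\ell_j=q(\omega_j)\omega_j^2$. Also $\bE_0[2\omega_j+\omega_j^2|X_1]=0$. Hence
\begin{equation}\label{Dq}
D_j=\bE_0[\omega_j^2]+\bE_0[q(\omega_j)\omega_j^2].
\end{equation}
Since $D_j=O(t_j^2)$, the sequence $y_j$ is bounded in $L^2$, and both $y_j-\ell_j/t_j$ and $\bE_0[y_j|X_1]$ tend to zero in $L^1$. Pass to a subsequence on which $y_j$ has a weak limit $y$ in $L^2$. Then $\bE_0[y|X_1]=0$.

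Let $\tilde g$ be as in Lemma \ref{L:breg}. By \eqref{ell2}, $y_j-Ac\cdot(\tilde g-\eta_0)$ is a coboundary up to an error tending to zero in $L^1$. By Mazur's lemma, convex combinations of the tails of $(y_j)$ converge to $y$ in $L^2$. Lemma \ref{L:cl} thus shows that $y-Ac\cdot(g-\eta_0)$ is a coboundary. So the left side of \eqref{mclt} is $c\cdot Z_n+o_P(1)$, and Proposition \ref{P:st} yields
\[
\bE_0[y^2]=c^TJc .
\]
Let $s_i$ be a limit obtained for $c=e_i$. The vector $s=(s_i)$ has the required form. For general $c$, the difference $y-c\cdot s$ is a square integrable coboundary with conditional mean zero. Hence $y=c\cdot s$, and so $\bE_0[ss^T]=J$.

It remains to show that the convergence is strong. By \eqref{quad} and \eqref{Dq},
\[
\bE_0[y_j^2]+\bE_0[q(\omega_j)y_j^2]=4D_j/t_j^2\to2\bE_0[y^2].
\]
Since $\omega_j\to0$ in probability, $y_j\min(1,q(\omega_j))^{1/2}$ also converges weakly to $y$. So the lower limit of the second term is at least $\bE_0[y^2]$. Hence $\limsup_j\bE_0[y_j^2]\le\bE_0[y^2]$, and $y_j\to c\cdot s$ in $L^2$. Every sequence of non-zero $\delta_j\to0$ has a subsequence of this kind, which proves \eqref{dqm}.

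Finally, if $c^TJc=0$, then $c\cdot s=0$ almost surely. Linear independence gives $Ac=0$, and so $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Only the last assertion remains. We have $Z_n=N_n-U_n$, where
\[
N_n:=n^{-1/2}\sum_{i=1}^ns(X_{i+1},X_i),\qquad U_n:=n^{-1/2}\big(u(X_{n+1})-u(X_1)\big),
\]
and $\bE_0[N_nN_n^T]=J$. If $U_n\to0$ in $L^2$, then $\bE_0[Z_nZ_n^T]\to J$. Conversely, assume $\bE_0[Z_nZ_n^T]\to J$. Both $Z_n$ and $N_n$ converge in law to $N(0,J)$ with convergence of second moments, so $|Z_n|^2$ and $|N_n|^2$ are uniformly integrable for large $n$. Hence so is $|U_n|^2$. As $U_n\to0$ in probability, it tends to zero in $L^2$.
\end{proof}

\begin{remark}\label{r:fin}
Let $\cX$ be finite, $W$ irreducible and $P_\theta$ continuous. By the Perron--Frobenius theorem, $\phi$, $\pi_\theta$ and the normalized $\psi_\theta$ are analytic. So every $\theta$ is tame. Every $\xi$ is then tame as well, since (c) follows from the contiguity in Proposition \ref{P:lan} for stationary initial distributions. The function $u$ is bounded and $P_\theta\le C\pi_\theta$. Hence $n|S_n-\eta(\theta)|^2$ is uniformly integrable under $\sP_\theta$, and the mean square error matrix of $S_n$ is $\sH_\theta/n+o(1/n)$. If $\Xi$ is bounded, the proof of Theorem \ref{T2} shows that $|\hat\xi_n-\xi|\le C|S_n-\eta_\xi|$. So the mean square error matrix of $\hat\xi_n$ is $J_\xi^{-1}/n+o(1/n)$. These are the formulas of \cite[Section 8]{HW}.
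\end{remark}

\begin{example}\label{e:mse}
Let $p_k:=(k+1)^{-3/2}$ and $\cX:=\{0,1,\dots\}\times\R$. From $(k',y')$, the chain moves to $(k'+1,0)$ with probability $p_{k'+1}/p_{k'}$. Otherwise it moves to $(0,y)$ with $y\sim N((k'+1)\theta,\,k'+1)$. This is an exponential family with $g=y$, $\psi_\theta(k,y)=k\theta^2/2$ and $\phi(\theta)=\theta^2/2$, so $\eta(\theta)=\theta$. It is positive Harris recurrent, and the stationary law of $k$ is proportional to $p_k$. Thus Theorem \ref{T1} applies.

The event that none of $X_1,\dots,X_{n+1}$ has $k=0$ has stationary probability at least $cn^{-1/2}$. On this event the stationary laws of $X^{n+1}$ coincide for all $\theta$. Hence every estimator satisfies
\[
\bE_\theta[(T_n-\theta)^2]+\bE_{\theta'}[(T_n-\theta')^2]\ge\tfrac c2(\theta-\theta')^2n^{-1/2}.
\]
\end{example}

\section{Exceptional parameters}\label{s:exc}

\subsection{Geometrically ergodic case}

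We use the perturbation theory of operators on a weighted space. Since the generator is arbitrary, the weight $V$ of \eqref{geo} may be unsuitable. We build a new weight from the neighboring members of the family.

\begin{proof}[Proof of Theorem \ref{T4}(1)]
After a shift of the parameter, we may assume $\theta_0=0$, $W=W_0$, $\psi_0=0$ and $\phi(0)=0$. Write $\pi:=\pi_0$ and $Kf(x'):=\int f(x)W(dx|x')$. Choose $r>0$ with $\pm re_i\in\Theta$ for all $i$, and put
\[
Y:=\exp\Big(\frac1{2d}\sum_{i,\pm}\psi_{\pm re_i}\Big),\quad\text{so that}\quad
\Delta\log Y=\frac1{2d}\sum_{i,\pm}\ell_{\pm re_i}+\text{const}.
\]
By H\"older's inequality and \eqref{geo}, there is $B\ge2$ with $KY\le BY$ and $KV\le BV$.

\emph{Step 1: the weight.} Choose $c>0$ with $\pi(Y\ge c)\ge2/3$. Then
\[
B^nY(x)\ge K^nY(x)\ge c\,(2/3-C\rho^nV(x)).
\]
Taking the least $n$ with $C\rho^nV(x)\le1/3$, we get $Y\ge c'V^{-\kappa}$ with $c'>0$ and $\kappa:=\log B/\log(1/\rho)$. Put $a:=1/(1+\kappa)$. Then $Y_1:=Y^aV^{1-a}$ is bounded away from zero, and $KY_1\le BY_1$ by H\"older's inequality. For a fixed $x_0$, Markov's inequality and \eqref{geo} give
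\[
\pi(Y_1>B^{2n})\le B^{-n}Y_1(x_0)+C\rho^nV(x_0).
\]
So $Y_2:=Y_1^\gamma$ is $\pi$-integrable for some $\gamma\in(0,1/2]$. It also satisfies $KY_2\le BY_2$.

Choose $\varepsilon\in(0,1)$ with $\rho_1:=\rho^{1-\varepsilon}B^\varepsilon<1$, and put $U:=V^{1-\varepsilon}Y_2^\varepsilon$. This function is $\pi$-integrable and bounded away from zero. By H\"older's inequality,
\begin{equation}\label{gap}
\int U\,d|W^n(\cdot|x)-\pi|\le\big(C\rho^nV(x)\big)^{1-\varepsilon}\big(B^nY_2(x)+\pi(Y_2)\big)^\varepsilon\le C'\rho_1^nU(x).
\end{equation}
Let $\mathcal L$ be the Banach space of complex functions with finite norm $\sup|f|/U$. It contains all bounded functions. By \eqref{gap}, the spectrum of $K$ on $\mathcal L$ consists of the simple eigenvalue $1$ and a subset of the disc of radius $\rho_1$.

\emph{Step 2: analyticity.} We have $U=V^\alpha Y^\beta$ with $\alpha=1-\varepsilon+\varepsilon\gamma(1-a)$ and $\beta=\varepsilon\gamma a$. Note that $\alpha+2\beta\le1$. Put
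\[
\tilde g_i:=g_i+\Delta\psi_{re_i}/r=(\ell_{re_i}+\phi(re_i))/r,\qquad t_0:=r\beta/(2d).
\]
For $t\in[-t_0,t_0]^d$, the function $t\cdot\tilde g+\Delta\log U$ equals, up to a bounded constant,
\[
\alpha\,\Delta\log V+\sum_i\Big(\frac\beta{2d}+\frac{t_i}r\Big)\ell_{re_i}+\frac\beta{2d}\sum_i\ell_{-re_i}.
\]
The coefficients are non-negative and their sum is at most one. So H\"older's inequality gives $\int e^{t\cdot\tilde g(x,x')}U(x)W(dx|x')\le C''U(x')$. Summing over the corners of the cube, we obtain a bound of the same form with $t_0\sum_i|\tilde g_i|$ in the exponent. Hence
\[
K_tf(x'):=\int e^{t\cdot\tilde g(x,x')}f(x)W(dx|x')
\]
is given by a power series in $t$ which converges in the operator norm of $\mathcal L$ for $\max_i|t_i|<t_0$.

An isolated simple eigenvalue and its spectral projection depend analytically on such a perturbation, and the rest of the spectrum is upper semicontinuous \cite[Chapters IV and VII]{Ka}. So, for small $t$, there are an analytic eigenvalue $\lambda_t$ and an analytic rank one projection $\Pi_t$ such that $\lambda_t^{-n}K_t^n\to\Pi_t$ in norm, with $\lambda_0=1$ and $\Pi_0f=\pi(f)$. For small real $t$, the eigenvalue is real by conjugation symmetry, and hence positive. Then $\Pi_t$ is a positive operator. Write $\Pi_tf=\chi_t\,m_t(f)$ with
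\[
m_t(f):=\pi(\Pi_tf),\qquad \chi_t:=\Pi_t1/m_t(1).
\]
On bounded functions, $m_t$ is a finite measure, because it is the total variation limit of the measures $f\mapsto\lambda_t^{-n}\pi(K_t^nf)$. As $t\to0$, we have $\chi_t\to1$ pointwise and $\|m_t-\pi\|\to0$.

\emph{Step 3: identification with $W_t$.} Put $\zeta_t:=\exp(\psi_t-\sum_it_i\psi_{re_i}/r)$. If $f$ and $f\zeta_t$ are bounded, then \eqref{fam} gives
\[
\int f\,dW_t^n(\cdot|x)=\frac{K_t^n(f\zeta_t)(x)}{e^{n\phi(t)}\zeta_t(x)}
=\big(\lambda_te^{-\phi(t)}\big)^n\Big(\frac{\chi_t(x)}{\zeta_t(x)}\,m_t(f\zeta_t)+o(1)\Big).
\]
For every $x$, the Ces\`aro limit of the left side is $\pi_t(f)$. Take $f=1/(1+\zeta_t)$, for which $\pi_t(f)$ and $m_t(f\zeta_t)$ are positive. A point $x$ with $\chi_t(x)>0$ shows that $\lambda_t=e^{\phi(t)}$. It then follows that $\chi_t/\zeta_t$ is a positive constant. General $f$ now gives $d\pi_t=\chi_t\,dm_t$.

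Thus $\phi$ is analytic near $0$, and $\psi_t-c_t\to0$ pointwise for suitable constants $c_t$. Further, $\pi_t$ dominates the measure $\min(\chi_t,1)\,dm_t$, which converges to $\pi$ in total variation. As $\pi_t$ has mass one, $\|\pi_t-\pi\|\to0$. So every sequence tending to $0$ satisfies (a) and (b), and $0$ is tame. Since $\ell_t\to0$ pointwise, the model is continuous at $0$ by Scheff\'e's lemma.

For a curved family with $\vartheta(\xi_0)=0$, only (c) remains to be checked. Let $\sqrt n(\xi_n-\xi_0)\to h$. We apply Proposition \ref{P:lan} to the whole exponential family with initial distributions $\pi_\theta$. It shows that the stationary laws at $\vartheta(\xi_n)$ are contiguous to those at $0$, which gives (c).
\end{proof}

\subsection{Non-geometrically ergodic case}

The idea is to give a small reward to long excursions whose probability is not exponentially small. The potential function then grows faster than quadratically along a sequence tending to $0$.

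\begin{proof}[Proof of Theorem \ref{T4}(2)]
In this proof, $\mathbf P_x$ and $\mathbf E_x$ refer to the chain $W$ started at $X_1=x$. For $F\subset\cX$, put $\tau_F:=\min\{k\ge1:X_{k+1}\in F\}$. Fix a state $o$ and write $\tau:=\tau_{\{o\}}$.

\emph{Step 1: the generator.} If $\mathbf E_o[\kappa^\tau]$ were finite for some $\kappa>1$, then $W$ would be geometrically ergodic \cite[Theorem 15.0.1]{MT}. Hence $\limsup_k\mathbf P_o(\tau=k)^{1/k}=1$. So there are $k_j\to\infty$, finite sets $F_j$ and numbers $b_j\to0$ with $1/k_j\le b_j\le1$ such that the events
\[
E_j:=\{\tau=k_j,\ X_1,\dots,X_{k_j+1}\in F_j\}
\]
satisfy $\mathbf P_o(E_j)\ge e^{-b_jk_j}$. Put $a_j:=b_j^{1/4}$. For $x\ne o$, define $f(x):=\sup\{a_j:x\in F_j\}$, with $\sup\emptyset=0$. Choose $f(o)$ so that $\pi(f)=0$, where $\pi$ is the stationary distribution of $W$. Then $f$ is bounded, and $\{|f|>\varepsilon\}$ is finite for every $\varepsilon>0$.

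We take $g(x,x'):=f(x)$, and write $G_F:=\sum_{i=1}^{\tau_F}f(X_{i+1})$ and $G:=G_{\{o\}}$. Then $\mathbf E_o[G]=\pi(f)/\pi(o)=0$. Since $a_jk_j\to\infty$, we have for large $j$
\begin{equation}\label{rew}
G\ge a_j(k_j-1)+f(o)\ge a_jk_j/2\quad\text{on }E_j .
\end{equation}
So $G$ is not identically zero. Having mean zero, it is not a multiple of $\tau$. Hence $g$ is not a coboundary plus a constant.

\emph{Step 2: the family.} Fix $\theta\ne0$. By Jensen's inequality, $\mathbf E_o[e^{\theta G}]\in(1,\infty]$. By monotone convergence, there is $z_1>0$ with $\mathbf E_o[e^{\theta G-z_1\tau}]>1$. Let $F$ be the finite set $\{o\}\cup\{|\theta f|>z_1/2\}$. For $z\ge z_1$,
\begin{equation}\label{dec}
\theta G_F-z\tau_F\le|\theta|\sup|f|-z\tau_F/2 .
\end{equation}
For $x\in\cX$ and $y\in F$, define
\[
Q_z(y|x):=\mathbf E_x\big[e^{\theta G_F-z\tau_F};\ X_{\tau_F+1}=y\big].
\]
By \eqref{dec}, these numbers are finite and continuous in $z\ge z_1$, and they tend to zero as $z\to\infty$. On $F\times F$ they form an irreducible matrix. Let $\lambda(z)$ be its Perron--Frobenius eigenvalue, and let $\chi_z>0$ satisfy $\sum_{y\in F}Q_z(y|x)\chi_z(y)=\lambda(z)\chi_z(x)$ for $x\in F$.

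Suppose that $\lambda(z_1)\le1$. Then $Q_{z_1}(y|x)\chi_{z_1}(y)/\chi_{z_1}(x)$ is substochastic on $F$. Its probability of returning from $o$ to $o$ is $\mathbf E_o[e^{\theta G-z_1\tau}]>1$, which is impossible. So $\lambda(z_1)>1$, and there is $z>z_1$ with $\lambda(z)=1$.

We put $\phi(\theta):=z$, and extend $\chi:=\chi_z$ to $\cX$ by $\chi(x):=\sum_{y\in F}Q_z(y|x)\chi(y)>0$. Conditioning on the first step gives
\[
\chi(x')=\sum_xW(x|x')e^{\theta f(x)-\phi(\theta)}\chi(x).
\]
So \eqref{fam} with $\psi_\theta:=\log\chi$ defines an irreducible transition kernel $W_\theta$. Under $W_\theta$, starting from $x\in F$, the probability of $\tau_F=k$ is
\[
\mathbf E_x\big[e^{\theta G_F-zk}\chi(X_{k+1})/\chi(x);\ \tau_F=k\big].
\]
These probabilities sum to one, and they decay exponentially by \eqref{dec}. As $F$ is finite, $W_\theta$ is positive recurrent. We complete the family by $\psi_0:=0$ and $\phi(0):=0$.

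\emph{Step 3: the parameters $\theta_j$.} Let $\theta>0$. By \eqref{rew}, the probability of $E_j$ under $W_\theta$, starting from $o$, is at least $\exp(k_j(\theta a_j/2-\phi(\theta)-b_j))$. Hence $\phi(\theta)\ge\theta a_j/2-b_j$. For $\theta_j:=4b_j^{3/4}$ and $\phi_j:=\phi(\theta_j)$, this gives $\phi_j\ge b_j$. Therefore
\[
\theta_j\to0,\qquad\phi_j\to0,\qquad\phi_j/\theta_j^2\ge b_j^{-1/2}/16\to\infty .
\]
Since $\eta(0)=\pi(f)=0$, formula \eqref{breg} gives $D(0\|\theta_j)=\phi_j$ and $\eta(\theta_j)\ge\phi_j/\theta_j$. Put $n_j:=\lceil\theta_j\phi_j^{-3/2}\rceil$. Then
\[
n_j\phi_j\le\theta_j/\sqrt{\phi_j}+\phi_j\to0,\qquad n_j\theta_j^2\to0,\qquad n_j\eta(\theta_j)^2\ge\sqrt{\phi_j}/\theta_j\to\infty .
\]
As $\eta$ is bounded, $n_j\to\infty$. The second relation in \eqref{bad} is now proved. The first follows from $n_jD(0\|\theta_j)\to0$ and Remark \ref{r:cont}, because every distribution on $\cX$ is absolutely continuous with respect to $\pi$.
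\end{proof}

\section{Conclusion}

We have extended the two efficiency theorems of \cite{HW} to general state spaces. In every positive Harris recurrent exponential family, the sample mean and its projection are asymptotically efficient at almost every parameter, and the Hesse matrix of the potential function is the Fisher information matrix. Three possible strengthenings are false: the statement at every parameter, the statement for null recurrent families, and the unconditional statement for the mean square error.

On a countable space, geometric ergodicity is exactly the condition under which an aperiodic kernel is tame in every positive recurrent family through it. On uncountable spaces we have proved only its sufficiency. We have also not determined which null sets occur as exceptional sets.

\appendix
\section{Relation with existing results}

The family \eqref{fam} is due to \cite{NK,Na} in the finite case, and its relation to asymptotic exponential families of processes is studied in \cite{TN}. For finite spaces, the Bregman formula \eqref{breg} is in \cite{Na,HW}, and the two estimators and the variance formula for the score are in \cite{HW}. Sukeda and Sei \cite{SS} study related models on continuous spaces and note that Gaussian autoregressive kernels form a family \eqref{fam}. They compute the Fisher information assuming that differentiation and integration can be interchanged.

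Greenwood and Wefelmeyer \cite{GW} proved the efficiency of sample means in the nonparametric model of uniformly ergodic chains. Local asymptotic normality of recurrent Markov models is known under differentiability assumptions on the kernels \cite{HJL}. Our logical order is the opposite one: we obtain the Gaussian limit first and deduce the differentiability from it.

Theorem \ref{T4}(1) is the part closest to earlier work. The smoothness of the eigenvalue was obtained by Ney and Nummelin \cite{NN} under a condition on regeneration cycles. Kontoyiannis and Meyn obtained it for geometrically ergodic chains with bounded functions \cite{KM}, and for unbounded functions under a stronger drift condition \cite{KM2}. We use the spectral method on weighted spaces as they do. What we add is the weight $U$, which makes a condition on the generator unnecessary once the family exists. In the theory of countable Markov shifts, the counterpart of geometric ergodicity is strong positive recurrence, and the pressure is known to lose analyticity in examples without it. R\"uhr and Sarig \cite{RS} showed that it is necessary for a square root stability bound for equilibrium measures. Theorem \ref{T4}(2) is a statistical result of the same kind. It additionally requires a single bounded generator for which the whole family is positive recurrent.

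Several ideas in our proofs are classical. That an asymptotically quadratic log-likelihood and contiguity force a Gaussian limit is due to Le Cam \cite[Chapter 6]{LY}. Central limit theorems have long been derived from the second order behavior of the free energy in statistical mechanics \cite{El}. Almost everywhere bounds such as Theorem \ref{T1}(2) go back to Le Cam and to Bahadur \cite{Ba}. Lemma \ref{L:tr} is a variant of Eagleson's theorem \cite{Ea} on changes of the underlying measure.

\end{document}
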